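\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\title{Sharp Global Stability of a Smart Grid Market\\ with Nonlinear Agents and Unequal Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sorrentino et al.\ found the condition for linear stability of a network of identical agents that store energy and trade it without delay. We let each agent have its own nonlinear price response, of slope at most $k_i$, and its own delay $\tau_i$. We prove that the market converges from every initial state if the Laplacian, scaled by the weights $k_i/[2\sin(\pi/(4\tau_i+2))]$, has spectral radius below one. These are the constants of the linear theory, and none of them can be improved. When the delays are equal, the condition is also necessary. The proof rests on an explicit frequency weight under which all agents, whatever their delays and responses, satisfy one quadratic inequality. The same constants govern markets with delays on the lines and markets with a single price.
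\end{abstract}

\section{Introduction}

This paper concerns a smart grid in which owners of storage devices buy and sell energy automatically. Such a market is useful only if prices and storages settle after a disturbance. Sorrentino, Toli\'c, Fierro, Picozzi, Gordon and Mammoli \cite{source} proposed a model in which each agent lowers its price as its storage fills, and energy flows toward higher prices. For agents sharing one response $g_*$, they showed that the target state is linearly stable exactly when $0<g_*'(0)M<2$, where $M$ is the spectral radius of the Laplacian. In practice agents differ, disturbances are large, and prices are computed from readings that are out of date. We treat these three effects together.

Sharp results are available when either the delays or the nonlinearities are absent. Without delays, the model is the center-free allocation method of \cite{ho}, whose global convergence for unequal nonlinear agents was analyzed by Xiao and Boyd \cite{xiao}. For linear agents the relevant constant is
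\begin{equation}\label{kappa}
\kappa_\tau=2\sin\frac{\pi}{4\tau+2},\qquad \kappa_0=2,\quad \kappa_1=1,\quad \kappa_2=0.618\ldots,
\end{equation}
since $x(n+1)=x(n)-kx(n-\tau)$ is asymptotically stable exactly for $0<k<\kappa_\tau$ \cite{levin}. Johari and Tan \cite{johari} conjectured, in congestion control, that each member of a network may use the constant belonging to its own delay. For linearized dynamics this was established in continuous time by Vinnicombe \cite{vinn} and in discrete time by Tian and Yang \cite{tianyang}. Tian and Liu \cite{tianliu} gave the counterpart for linear consensus networks.

When delays and nonlinearities are both present, the linear threshold is known to be valid globally for certain single loops in continuous time \cite{peet,zhang}. For the network model, the closest results that we know are those of Doostmohammadian and coauthors \cite{doost,doost2,doost3}. In our notation, Theorem 2 of \cite{doost} asks for $kM<2|\lambda_2|/[M(T+1)]$, where $k$ bounds all slopes, $T$ bounds all delays, and $\lambda_2$ is the nonzero Laplacian eigenvalue of least modulus. This condition charges every agent for the worst delay and deteriorates on poorly connected networks. Those papers also consider quantization and time-varying delays, which we do not.

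Our goal is to show that, for constant delays, the criterion of the linear theory holds globally with no loss in the constants, for any network, any delays and any monotone responses of bounded slope. To our knowledge this has not been shown before. We use the multipliers of O'Shea, Zames and Falb \cite{zames,willems} and the continuation argument of Megretski and Rantzer \cite{meg}. A multiplier certificate in closed form for an optimization method with one delay appears in \cite{dream}. The idea of testing unequal agents against a common half-plane comes from the linear theory \cite{vinn,pates}. The obstacle in the nonlinear case is that multipliers adapted to different delays do not commute with the Laplacian. The new step, Lemma \ref{agent}, is to construct for every delay a multiplier that fits one common half-plane exactly at the threshold \eqref{kappa}.

\section{Market models}

There are $N\ge2$ agents on a connected network with symmetric weights $A_{ij}\ge0$, $A_{ii}=0$, and degrees $d_i=\sum_jA_{ij}$. Following \cite{source}, the Laplacian $L=A-\diag(d_i)$ is negative semidefinite. Agent $i$ has storage $S_i(n)$, target $\bar S_i$, price $p_i(n)$ and net generation $u_i(n)$. As in the equations of \cite{source}, hard limits on the storages are not imposed.

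Let $\cG(k)$ be the set of nondecreasing $k$-Lipschitz functions $G:\mathbb R\to\mathbb R$ with $G(0)=0$. Given $k_1,\dots,k_N>0$, we call the responses $g_i$ \emph{admissible} if $g_i\in\cG(k_i)$ and $g_i$ is strictly increasing. They may be bounded, and need not be odd or differentiable. We put $K=\diag(k_i)$. We write $|\cdot|$ for the Euclidean and induced norms, $\|\cdot\|$ for the $\ell^2$ norm in time, and $\hat x(\omega)=\sum_nx(n)e^{-\ii n\omega}$. The constant $C$ may change from line to line.

We study three scenarios. Scenario I is that of \cite{source} with delayed readings, and contains the main result. In Scenario II the delays sit on the lines. In Scenario III all agents respond to one market price. The last two differ from the scenarios with the same numbers in \cite{source}.

\subsection{Scenario I: prices set from outdated readings}

Agent $i$ discounts the utility price $p_u(n)$ according to a reading that is $\tau_i\in\{0,\dots,T\}$ steps old, so that $p_i(n)=p_u(n)-g_i(S_i(n-\tau_i)-\bar S_i)$. The flow from $j$ to $i$ is $A_{ij}(p_i-p_j)$. Hence
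\begin{equation}\label{main}
S_i(n+1)=S_i(n)+\sum_jL_{ij}\,g_j\big(S_j(n-\tau_j)-\bar S_j\big)+u_i(n).
\end{equation}
The total storage $E(n)=\sum_iS_i(n)$ changes only through $\sum_iu_i(n)$.

For $u=0$, the fixed points are the states in which all $g_i(S_i-\bar S_i)$ have a common value $z$. On the intersection of the ranges of the $g_i$, the function $\sum_ig_i^{-1}(z)$ increases continuously from $-\infty$ to $\infty$. So there is exactly one fixed point $S^*(E)$ with total storage $E$. All its components increase with $E$, and therefore
\begin{equation}\label{lip}
|S^*(E)-S^*(E')|\le|E-E'|.
\end{equation}
We measure the distance from equilibrium by $D(n)=\max_{0\le t\le T}|S(n-t)-S^*(E(n))|$.

\begin{theorem}\label{T}
Let $\Gamma=\diag(k_i/\kappa_{\tau_i})$, and let $\nu$ be the spectral radius of $\Gamma^{1/2}L\Gamma^{1/2}$.

(a) If $\nu<1$ and $u=0$, then for all admissible responses $S^*(E)$ is globally asymptotically stable among histories with $E(0)=E$. Convergence persists under every square-summable input with $\sum_iu_i(n)=0$ for all $n$.

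(b) If $\nu<1$ and all slopes of the $g_i$ are also at least $m>0$, there are $C,\eta>0$ such that, for every history and every input,
\[
D(n)\le Ce^{-\eta n}D(0)+C\max_{0\le j<n}|u(j)|.
\]

(c) If the delays are equal and $\nu\ge1$, there are admissible linear responses for which \eqref{main} with $u=0$ has a nonconstant periodic solution.
\end{theorem}

For $\tau_i=0$ and $k_i=k$, the condition is $kM<2$, as in \cite{source}. Since $-L\preceq2\diag(d_i)$, it holds whenever each agent obeys the local rule
\begin{equation}\label{local}
k_id_i<\sin\frac{\pi}{4\tau_i+2}.
\end{equation}
Part (c), applied to two identical agents, shows that the right side cannot be raised for any value of the delay.

We first prove an inequality for a single agent, and then sum it over the network.

\subsubsection*{An inequality shared by all agents}

For $0<\omega\le\pi$ define
\[
c=\frac{\omega}{\pi}\cot\frac\omega2,\qquad h=1+\ii c,\qquad s=2\sin\frac\omega2 .
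\]
Then $0\le c\le c_0:=2/\pi$. The weight $h$ depends neither on the delay nor on the response.

\begin{lemma}\label{agent}
Let $\tau\ge0$ be an integer, $G\in\cG(k)$, and $x\in\ell^2(\mathbb Z)$ real. Put $q(n)=G(x(n-\tau))$ and $w(n)=x(n+1)-x(n)$. Then
\begin{equation}\label{iqc}
\int_0^\pi\Big(\re\big[h\,\hat q\,\overline{\hat w}\big]+\frac{k}{\kappa_\tau}|\hat w|^2\Big)d\omega\ge0 .
\end{equation}
\end{lemma}

A passivity argument corresponds to $h=1$. With that weight, a linear $G$ at low frequency forces $\kappa_\tau$ to be lowered to $2/(2\tau+1)$, a loss that tends to a factor $\pi/2$.

To prove the lemma we rescale $G$ so that $k=1$, and set $r(n)=G(x(n))$. The primitive $\Phi(a)=\int_0^aG$ satisfies the standard inequality \cite[Thm.~2.1.5]{nesterov}
\[
\Phi(b)\ge\Phi(a)+G(a)(b-a)+\tfrac12(G(b)-G(a))^2 .
\]
Taking $a=x(n)$ and $b=x(n+j)$ and summing over $n$ gives
\[
\sum_nr(n)\big[(x-r)(n)-(x-r)(n+j)\big]\ge0\qquad(j\in\mathbb Z).
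\]
Call $Z(\omega)=\sum_{j\ne0}m_j(1-e^{\ii j\omega})$ a \emph{multiplier} if $m_j\ge0$ and $\sum m_j<\infty$. By Parseval's identity, every multiplier satisfies the Zames--Falb inequality
\begin{equation}\label{zf}
\int_0^\pi\re\big[Z\,\hat r\,\overline{(\hat x-\hat r)}\big]d\omega\ge0 .
\end{equation}

Let $\omega_\tau=\pi/(2\tau+1)$, so that $\kappa_\tau=2\sin(\omega_\tau/2)$, and put
\[
y=\frac{\omega}{\omega_\tau},\qquad \theta=\frac{\pi y}{2}=\big(\tau+\tfrac12\big)\omega,\qquad \sigma=\frac{s}{\kappa_\tau},\qquad \beta=-\ii he^{-\ii\theta}.
\]
With $R_0=1-c_0=0.36338\ldots$, we choose
\begin{equation}\label{Z}
Z=s\zeta,\qquad \zeta=\bar h-(1+\ii)R,\qquad R=R_0\,\frac{\omega}{s}\,\max(1-y,0)^2 .
\end{equation}
The value $\zeta=\bar h$ is needed at the critical frequency $\omega_\tau$, and the correction makes $\zeta-\beta$ vanish at $\omega=0$. We shall verify two claims.

\emph{Claim 1.} Both $Z$ and $s\bar h$ are multipliers.

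\emph{Claim 2.} $|\zeta-\beta|^2\le4\sigma\re\zeta$ on $(0,\pi]$.

Since $\hat w=\ii se^{\ii\omega/2}\hat x$ and $\hat q=e^{-\ii\tau\omega}\hat r$, the integrand of \eqref{iqc} minus that of \eqref{zf} equals $s$ times
\begin{equation}\label{form}
\sigma|\hat x|^2+\re\big[(\beta-\zeta)\hat r\,\overline{\hat x}\big]+(\re\zeta)|\hat r|^2 .
\end{equation}
Claim 2 says that this form is nonnegative. The two claims therefore imply the lemma.

\subsubsection*{Proof of Claim 1}

Extend $Z$ by $Z(-\omega)=\overline{Z(\omega)}$. As $Z(0)=0$ and $Z(\pi)=2$, the extension is continuous and $2\pi$-periodic. It suffices to show that the numbers $m_j=-\pi^{-1}\re\int_0^\pi Ze^{-\ii j\omega}d\omega$, $j\ne0$, are nonnegative and $O(j^{-2})$. Using $sc=(2\omega/\pi)\cos(\omega/2)$, direct integration gives, for $j\ge1$,
\begin{equation}\label{coef}
\pi j^2m_{\pm j}=e_j\big(1\mp(-1)^jo_j\big)-R_0\Psi_\pm(j\omega_\tau),\qquad
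e_j=\frac{4j^2}{4j^2-1},\quad o_j=\frac{8j}{\pi(4j^2-1)},
\end{equation}
where
\begin{align*}
\Psi_\pm(v)&=-v^2\int_0^1y(1-y)^2(\cos vy\pm\sin vy)\,dy\\
&=1+\frac{2\sin v}{v}-\frac{6(1-\cos v)}{v^2}\mp\Big(\frac{4+2\cos v}{v}-\frac{6\sin v}{v^2}\Big).
\end{align*}
The first term of \eqref{coef} comes from $s\bar h$ and is at least $e_j(1-o_j)$. This exceeds $0.2$, $0.7$, $0.8$ for $j=1,2,3$, and exceeds $1-o_4>0.83$ for $j\ge4$. In particular $s\bar h$ is a multiplier.

The integral gives $|\Psi_\pm(v)|\le\sqrt2v^2/12$, which is below $1.17$ for $v\le\pi$. For $v\ge\pi$ the last bracket is at least $2/v-6/v^2>0$, so
\[
\Psi_+(v)\le\Psi_-(v)=1+\frac4v-\frac6{v^2}+\Big(\frac2v+\frac6{v^2}\Big)\cos v+\Big(\frac2v-\frac6{v^2}\Big)\sin v .
\]
The right side is at most $1+4/v$ on $[\pi,3\pi/2]$, at most $1+6/v$ on $[3\pi/2,2\pi]$, and at most $1+8/v$ beyond. Thus $R_0\Psi_\pm\le R_0(1+4/\pi)<0.83$ everywhere, and $m_{\pm j}>0$ for $j\ge4$. Also $\Psi_\pm$ is bounded, so $m_j=O(j^{-2})$.

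Now let $j\le3$. If $\tau\ge1$, then $j\omega_\tau\le j\pi/3$ and $R_0\Psi_\pm<0.05j^2$, which is enough. If $\tau=0$, we use the values
\[
\Psi_\pm(\pi)=1-\frac{12}{\pi^2}\mp\frac2\pi,\qquad \Psi_\pm(2\pi)=1\mp\frac3\pi,\qquad \Psi_\pm(3\pi)\le1+\frac2{3\pi}.
\]
They give $R_0\Psi_\pm(\pi)<0.16$, $R_0\Psi_+(2\pi)<0.02$ and $R_0\Psi_\pm(3\pi)<0.45$. For the remaining coefficient $m_{-2}$, the first term of \eqref{coef} is $e_2(1+o_2)>1$. Claim 1 follows.

\subsubsection*{Proof of Claim 2}

Let $\delta=\theta/2-\pi/4=\pi(y-1)/4$ and
\[
P=\cos\delta+c\sin\delta,\qquad a=\sqrt2P=(1-c)\cos\tfrac\theta2+(1+c)\sin\tfrac\theta2 .
\]
We have $e^{\ii\delta}(\bar h-\beta)=2P$ and $e^{\ii\delta}(1+\ii)=\sqrt2e^{\ii\theta/2}$. So the claim reads
\begin{equation}\label{goal}
a^2-2aR\cos\tfrac\theta2+R^2\le2\sigma(1-R).
\end{equation}
For $y\ge1$ we have $R=0$. For $y\le1$ we have $\omega/2\le\pi y/2$, hence $1\ge s/\omega\ge1-\pi^2y^2/24\ge1-y$, and so
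\begin{equation}\label{Rb}
R_0(1-y)^2\le R\le R_0(1-y),\qquad a\ge1-c\ge R_0 .
\end{equation}

\emph{The range $y\ge2/5$.} We first show that $P^2\le\sigma$. The sine lies below its tangent at $\omega/2$, so
\[
\frac1\sigma=\frac{\sin(\omega/(2y))}{\sin(\omega/2)}\le1-cb,\qquad b=\frac\pi2\Big(1-\frac1y\Big)=\frac{2\delta}{y}.
\]
It is enough to prove $P^2(1-cb)\le1$. This inequality no longer contains $\tau$, and it is trivial at $y=1$. If $y\ge3/2$, then $b>1/2$ and
\[
P^2(1-cb)\le(1+c^2)(1-c/2)=1-\tfrac c2(1-c)^2\le1 .
\]
In the remaining cases $-3\pi/20\le\delta\le\pi/8$ and $\delta\ne0$. Put $\xi=1+c\tan\delta>0$ and $\rho=b\cot\delta\in(0,2/y]$. Maximizing over $\xi>0$ gives
\[
(1+\tan^2\delta)P^2(1-cb)=\xi^2(1+\rho-\rho\xi)\le\frac{4(1+\rho)^3}{27\rho^2}=1+\frac{(2-\rho)^2(4\rho+1)}{27\rho^2}.
\]
Here $2-\rho=W\rho\tan\delta$, with $W=4/\pi+1/\delta-\cot\delta$. So it suffices that
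\begin{equation}\label{W}
W^2(1+8/y)\le27 .
\end{equation}
The function $1/\delta-\cot\delta=\delta/3+\delta^3/45+\cdots$ is odd, has positive Taylor coefficients, and is below $0.16$ in modulus on our interval. For $\delta>0$, the left side of \eqref{W} is thus below $1.44^2\cdot9<27$. For $\delta<0$, we have $0<W\le4/\pi-|\delta|/3\le1.012+0.262y$. The function $(1.012+0.262y)^2(1+8/y)$ is convex, is below $26.2$ at $y=2/5$, and is below $15$ at $y=1$. Hence \eqref{W} holds, and $P^2\le\sigma$.

This is \eqref{goal} when $y\ge1$. For $2/5\le y<1$, concavity gives $\cos\frac\theta2-\sin\frac\theta2\ge1-y$. By \eqref{Rb},
\[
R\le a(1+c)\big(\cos\tfrac\theta2-\sin\tfrac\theta2\big)=a\big(2\cos\tfrac\theta2-a\big).
\]
The left side of \eqref{goal} is therefore at most $a^2(1-R)\le2\sigma(1-R)$.

\emph{The range $y\le2/5$.} Concavity of the sine gives $\sigma\ge y$, and we prove \eqref{goal} with $y$ in place of $\sigma$. From $\cos\theta\ge1-y$ and $\sin\theta\ge y$ we get
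\[
a\cos\tfrac\theta2=\tfrac12\big[(1-c)(1+\cos\theta)+(1+c)\sin\theta\big]\ge1-c(1-y)\ge y+R_0(1-y).
\]
The right side of \eqref{goal} minus the left has derivative $2(a\cos\frac\theta2-R-y)$ in $R$, which is nonnegative on the interval \eqref{Rb}. We may thus take $R=R_0(1-y)^2$.

The function $(1-v\cot v)/v^2$ increases on $(0,\pi/4]$, and $\omega/2\le\pi y/2\le\pi/4$. Consequently $c\ge c_0-c_0(4-\pi)y^2\ge c_0-0.55y^2$. Together with $a\le1+\theta/2-c(1-\theta/2)$, this yields
\[
0\le a-R\le2.0122y+0.187y^2-0.431y^3\le2.033y .
\]
As $y(1-y)^2\le4/27$, we also have $aR\le R_0^2+2.033\cdot\frac4{27}R_0<0.242$. The left side of \eqref{goal} equals
\[
(a-R)^2+2aR\big(1-\cos\tfrac\theta2\big)\le\Big(2.033^2+0.242\,\frac{\pi^2}{16}\Big)y^2\le4.29y^2 .
\]
The right side is $2y\,[c_0+R_0y(2-y)]\ge1.27y+1.16y^2$, which is larger because $3.13y\le1.252$. This proves Claim 2 and Lemma \ref{agent}.

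\subsubsection*{From one agent to the network}

We work with a system general enough to be used again later. Let $Q\ne0$ be a symmetric positive semidefinite matrix of any size, with range $V$ and pseudoinverse $Q^+$. For $G_{it}\in\cG(k_{it})$ consider
\begin{equation}\label{gen}
x(n+1)=x(n)-Qq(n)+u(n),\qquad q_i(n)=\sum_{t=0}^TG_{it}(x_i(n-t)).
\end{equation}
Write $G_i=\sum_tG_{it}$, $G(x)=(G_i(x_i))_i$ and $X(n)=\max_{0\le t\le T}|x(n-t)|$.

\begin{proposition}\label{P}
Let $\Gamma=\diag(\gamma_i)$ with $\gamma_i>0$ and $\gamma_i\ge\sum_tk_{it}/\kappa_t$. Suppose that $\Gamma^{1/2}Q\Gamma^{1/2}$ has spectral radius $\nu<1$. Then every solution with $x(0)\in V$ and $u(n)\in V$ satisfies
\begin{equation}\label{gain}
\|QG(x)\|\le C\big(X(0)+\|u\|\big),
\end{equation}
where the norms are over $n\ge0$ and $C$ depends only on $Q$, $\Gamma$ and $T$. If each $G_i$ vanishes only at $0$, then $x(n)\to0$ whenever $\|u\|<\infty$, and $\sup_n|x(n)|\to0$ as $X(0)+\|u\|\to0$.
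\end{proposition}

Say that a solution \emph{starts from rest} if \eqref{gen} holds on $\mathbb Z$, the input takes values in $V$ and vanishes for $n<-1$, and $x(n)=0$ for $n<0$. We shall use the elementary bound
\begin{equation}\label{coer}
x^TG(x)=(Q^+x)^TQG(x)\le|Q^+|\,|x|\,|QG(x)|\qquad(x\in V).
\end{equation}

\emph{Step 1: square-summable solutions from rest.} Put $v=Qq$, so that $w(n)=x(n+1)-x(n)=u(n)-v(n)$. Adding \eqref{iqc} over $i$ and $t$ gives
\[
\int_0^\pi\big(\re[h\,\hat w^*\hat q]+\hat w^*\Gamma\hat w\big)d\omega\ge0,\qquad \hat w^*\hat q=(Q^+\hat u)^*\hat v-\hat q^*Q\hat q .
\]
The number $\hat q^*Q\hat q$ is real, so the imaginary part of $h$ drops out of that term. This is why $h$ must be common to all agents. Since $Q\Gamma Q\preceq\nu Q$ and $|h|\le2$, we obtain
\[
\nu^{-1}\|\Gamma^{1/2}v\|^2\le\|\Gamma^{1/2}(u-v)\|^2+2\|Q^+u\|\,\|v\| .
\]
As $\nu<1$, it follows that $\|v\|\le C\|u\|$ and $\|w\|\le C\|u\|$. The Lipschitz bounds $k_{it}\le2\gamma_i$ give $\|G(x)-q\|\le C\|w\|$. Therefore
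\begin{equation}\label{apriori}
\|QG(x)\|\le C\|u\| .
\end{equation}

\emph{Step 2: all solutions from rest.} Let $\mu=\min_i\gamma_i$. For $0<\epsilon\le1$, replace each $G_{it}$ by $(1-\epsilon)G_{it}$, and add the linear function of slope $\epsilon\mu$ to the terms with $t=0$. The hypotheses hold with the same $\Gamma$, and the new $G_i$ have slopes at least $\epsilon\mu$. By \eqref{coer} and \eqref{apriori}, square-summable solutions from rest satisfy $\|x\|\le C_1\|u\|/\epsilon$, with $C_1$ independent of $\epsilon$.

Call $\epsilon$ \emph{good} if every solution from rest with $\|u\|<\infty$ is square-summable. The value $\epsilon=1$ is good, because $\mu Q\preceq\nu I$ makes $I-\mu Q$ a strict contraction on $V$. Let $\epsilon$ be good, and let $\|\cdot\|_n$ be the norm over times up to $n$. Switching the input off after time $n$ shows that $\|x\|_n\le C_1\|u\|_n/\epsilon$ for every input with values in $V$.

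A solution for another value $\epsilon'$ with input $u$ is also a solution for $\epsilon$ with an input $u'$ in $V$, where $\|u'-u\|_n\le C_2|\epsilon-\epsilon'|\,\|x\|_n$ and $C_2$ depends on neither value. If $2C_1C_2|\epsilon-\epsilon'|\le\epsilon$, then $\|x\|_n\le2C_1\|u\|/\epsilon$ for all $n$, so $\epsilon'$ is good. By iteration every $\epsilon\in(0,1]$ is good, and \eqref{apriori} holds uniformly in $\epsilon$. On a finite time interval the solution is continuous in $\epsilon$. Letting $\epsilon\to0$ gives \eqref{apriori} for every solution from rest of the original system.

\emph{Step 3: arbitrary histories.} Replace $x(n)$ by $0$ for $n<0$. The result is a solution from rest, once we set $u(-1)=x(0)$ and change $u(0),\dots,u(T-1)$ by vectors in $V$ of size at most $CX(0)$. This gives \eqref{gain}.

Finally, suppose that each $G_i$ vanishes only at $0$. If $x\in V$ and $\max_i|x_i|\ge\ell>0$, then \eqref{coer} gives
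\[
\sqrt{\dim x}\;|Q^+|\,|QG(x)|\ge\min_i\min\{G_i(\ell),-G_i(-\ell)\}>0 .
\]
By \eqref{gain}, $|QG(x(n))|$ tends to zero and never exceeds $C(X(0)+\|u\|)$. The last two assertions follow, and Proposition \ref{P} is proved.

\subsubsection*{Proof of Theorem \ref{T}}

Take $Q=-L$, so that $V$ consists of the vectors with zero sum. Put $S^*=S^*(E(0))$, $x=S-S^*$ and
\[
G_{i\tau_i}(a)=g_i(S_i^*-\bar S_i+a)-g_i(S_i^*-\bar S_i),
\]
with all other $G_{it}=0$. Then \eqref{main} becomes \eqref{gen}, and (a) follows from Proposition \ref{P}.

We turn to the perturbed dynamics, with slopes at least $m$. For $u=0$, \eqref{gain} and \eqref{coer} give $\sum_{n\ge j}D(n)^2\le CD(j)^2$ for every $j\ge0$, with $C$ independent of $E$. Hence $(n+1)D(n)^2\le C\sum_{j\le n}D(j)^2\le C^2D(0)^2$, and there is an $n_1$ such that $D$ is at least halved in $n_1$ steps. For a general input, compare the solution over at most $n_1$ steps with the unforced solution having the same history. Let $U$ be the largest $|u|$ over those steps. The two solutions differ by at most $CU$, because the $g_i$ are Lipschitz, and by \eqref{lip} so do their fixed points. Thus $D(n+n_1)\le\frac12D(n)+CU$, and $D(n+j)\le C(D(n)+U)$ for $j\le n_1$. Iteration gives (b). The distance has to be measured from the moving point $S^*(E(n))$, since a bounded input can make $E(n)$ unbounded.

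For (c), let all delays equal $\tau$ and take $g_i(a)=k_ia/\nu$. The matrix $-LK/\nu$ has the eigenvalue $\kappa_\tau$, with a real eigenvector $\phi\in V$. The identity $\cos(\omega_\tau(n+1))-\cos(\omega_\tau n)=-\kappa_\tau\cos(\omega_\tau(n-\tau))$ shows that $S(n)=\bar S+\cos(\omega_\tau n)\phi$ is a solution. This proves Theorem \ref{T}.

\subsubsection*{An example}

Since $\kappa_\tau$ decreases with $\tau$, the theorem also settles the case in which only a bound $T$ on the delays is known. The market is globally stable for all admissible responses and all such delays if and only if the spectral radius of $K^{1/2}LK^{1/2}$ is below $\kappa_T$. For the network derived from the Tramway 11 feeder, \cite{source} reports $M=49.22$. The threshold for a common slope bound is then $\kappa_T/M$, which is about $0.0406$, $0.0203$ and $0.0058$ for $T=0$, $1$ and $5$. If only a few agents are slow, Theorem \ref{T} requires the smaller slopes of those agents alone.

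\subsection{Scenario II: delays on the lines}

Suppose now that readings are current, so that $p_i(n)=p_u(n)-g_i(S_i(n)-\bar S_i)$, but a trade between $i$ and $j$ is executed after $\tau_{ij}=\tau_{ji}\le T$ steps:
\begin{equation}\label{line}
S_i(n+1)=S_i(n)+\sum_jA_{ij}\big[p_i(n-\tau_{ij})-p_j(n-\tau_{ij})\big]+u_i(n).
\end{equation}
This is the delay model of \cite{doost} with constant delays and ideal channels. Let $L_t$ be the Laplacian of the lines whose delay is $t$.

\begin{theorem}\label{T2}
All parts of Theorem \ref{T} hold for \eqref{line}, with $\nu$ the spectral radius of $K^{1/2}\big(\sum_tL_t/\kappa_t\big)K^{1/2}$. In particular, $\nu<1$ if $2k_i\sum_jA_{ij}/\kappa_{\tau_{ij}}<1$ for every $i$.
\end{theorem}

Put $Q_t=-L_t$ and $Q=\sum_tQ_t$. Center the storages and responses as before, and let $r=G(x)$. We replace Step 1 by an argument of off-axis circle type \cite{cho}. A square-summable solution from rest satisfies
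\[
\ii se^{\ii\omega/2}\hat x=\hat u-\sum_te^{-\ii t\omega}Q_t\hat r .
\]
Inequality \eqref{zf} with the multiplier $s\bar h$, summed over the agents, gives $\int_0^\pi\re[sh\,\hat r^*(\hat x-K^{-1}\hat r)]\,d\omega\ge0$. Write $\beta_t,\sigma_t$ for $\beta,\sigma$ at delay $t$. Substituting $\hat x$ and using $\sum_tQ_t/\kappa_t\preceq\nu K^{-1}$, we find
\[
\sum_t\int_0^\pi\Big(\re\beta_t+\frac{\sigma_t}{\nu}\Big)\hat r^*Q_t\hat r\,d\omega\le2\int_0^\pi|Q\hat r|\,|Q^+\hat u|\,d\omega .
\]
Evaluating \eqref{form} at $\hat x=\hat r=1$ shows that $\re\beta_t+\sigma_t\ge0$. For $\nu<1$, each weight on the left is thus positive and continuous on $(0,\pi]$. It tends to $c_0$ as $\omega\to0$, so it has a positive lower bound. Since $|Q\hat r|^2\le M\hat r^*Q\hat r$, we obtain \eqref{apriori}.

In Step 2 we take $\mu=\frac12\min_ik_i$ and replace $G(x)$ by $(1-\epsilon)G(x)+\epsilon\mu x$. We also replace each $Q_t$ by $(1-\epsilon)Q_t$ and add $\epsilon Q$ to $Q_0$. This preserves $Q$ and the slope bounds, and does not increase $\sum_tQ_t/\kappa_t$, so \eqref{apriori} is uniform in $\epsilon$. At $\epsilon=1$ the update is again $I-\mu Q$, with $\mu Q\preceq2\mu\nu K^{-1}\preceq\nu I$. Each $Q_t$ has range in $V$, so Steps 2 and 3 and the proofs of (a) and (b) apply unchanged. With equal delays, \eqref{line} coincides with \eqref{main}, which gives (c). This proves Theorem \ref{T2}.

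When the responses are linear, $g_i(a)=k_ia$, the lines may also have limited capacity. Let the flow on line $e=(i,j)$ be $\varphi_e(p_i-p_j)$, delayed by $\tau_{ij}$, where $\varphi_e\in\cG(A_{ij})$ vanishes only at $0$. A saturation is an example. Let $B$ be the incidence matrix and $u=0$. The price differences $x=B^Tp$ then obey \eqref{gen} with $Q=B^TKB$, and they lie in the range of $Q$. With $\Gamma=\diag(A_{ij}/\kappa_{\tau_{ij}})$ we have $B\Gamma B^T=-\sum_tL_t/\kappa_t$, so Proposition \ref{P} has the same $\nu$ as Theorem \ref{T2}. If $\nu<1$, the prices equalize from every initial state.

\subsection{Scenario III: a single market price}

Finally, let an operator adjust one price in proportion to the excess demand,
\[
p(n+1)=p(n)+\alpha\sum_{i=1}^NF_i\big(p(n-\tau_i)\big),\qquad\alpha>0 .
\]
The net demand $F_i$ of agent $i$ is nonincreasing and $k_i$-Lipschitz, and we assume that $\sum_iF_i$ has exactly one zero $p^*$. This is \eqref{gen} in dimension one, with $x=p-p^*$, $Q=\alpha$ and $G_{1t}(a)=\sum_{i:\tau_i=t}[F_i(p^*)-F_i(p^*+a)]$. By Proposition \ref{P}, $p^*$ is globally asymptotically stable if
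\[
\alpha\sum_{i=1}^N\frac{k_i}{\kappa_{\tau_i}}<1 .
\]
For linear demands this is the criterion of Kipnis and Komissarova \cite{kipnis}. It therefore extends, with the same constants, to arbitrary monotone demands of bounded slope.

\section{Conclusion}

We have extended the linear stability condition of \cite{source} to a global one for agents with unequal nonlinear responses and unequal delays. The constants are those of the linear theory and cannot be raised, and each agent can check the rule \eqref{local} from its own slope, degree and delay. The condition is necessary and sufficient when the delays are equal, or are known only through a common bound. For a prescribed network with prescribed unequal delays, we have proved sufficiency only. Hard storage limits are outside our analysis, as are time-varying delays, which in continuous time lower the threshold even for linear agents \cite{bliman}.

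\end{document}
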